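\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MP}{M_{\rm Pl}}

\begin{document}

\title{Unitarity Limits on Quantum Gravitational Effects in Grand Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operators induced by gravity split the gauge couplings of a grand unified
theory, and a large number of fields has been argued to magnify the splitting.
Its size is usually estimated by taking coefficients of order one. We determine
its maximum. In supersymmetric theories we solve the leading tree-level
unitarity conditions on the dimension five gauge kinetic operators, in all
two-body channels. This gives the largest allowed correction to the prediction
for the strong coupling in SU(5), SO(10), E6 and E8, for any Higgs sector. The
coefficient of a large multiplet is suppressed by its dimension, which offsets
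the enhancement: if gravity sets the cutoff, the ceiling is no higher in minimal
SO(10) than in minimal SU(5). A second bound holds to all orders in the Higgs
fields, with or without supersymmetry.
\end{abstract}

\noindent\textbf{Keywords:} grand unification, supersymmetry, quantum gravity,
unitarity

\medskip

The near meeting of the supersymmetric gauge couplings around $10^{16}$~GeV
\cite{Amaldi} tests grand unification only as well as the corrections from
higher scales are known. Gravity can induce operators such as
${\rm Tr}(G_{\mu\nu}G^{\mu\nu}H)$, which split the couplings once the Higgs
field $H$ condenses \cite{Hill}. Calmet, Hsu and Reeb \cite{CHR} argued that
many fields lower the scale of these operators to $\MP/\eta$, with
$\eta=\sqrt{1+N/12\pi}$, where $N=N_0+N_{1/2}-4N_1$ counts real scalars, Weyl
fermions and gauge bosons. For a coefficient $c$ of order one, they found that
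the effect can exceed the two-loop corrections and can even prevent unification.
The group theory of the operators has since been worked out in detail
\cite{group,CHR2}. Their coefficients are still estimated by dimensional
analysis or left free \cite{recent}, including in recent work on the effect of
many species \cite{DEJZ}.

We replace the estimate by a sharp bound. The operator that splits the couplings
also makes gauge bosons scatter, so it cannot be large if the theory stays
weakly coupled up to its cutoff $\Lambda$. We find the necessary and sufficient
condition on the dimension five coefficients, Eq.~(\ref{cond}), and from it the
maximal shift of the strong coupling, Eq.~(\ref{main}). The enhancement of
\cite{CHR} turns out to be possible when the extra fields are absent from the
operator. It is offset when they belong to the multiplet in the operator. We
then bound the splitting for an arbitrary gauge kinetic function,
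Eq.~(\ref{allorders}).

The method is the standard one of coupled partial waves \cite{LQT}. It has been
applied to gravity with many fields \cite{HW,AC}, to the renormalizable gauge
interactions of unified theories \cite{ML}, and to the dimension five couplings
of a neutral axion \cite{ALP}. The bosonic amplitudes for a general gauge kinetic
function are also known \cite{HJM}. To our knowledge, the resulting limits on
unification have not been derived before.

We call a theory weakly coupled up to $\Lambda$ if the eigenvalues of its
tree-level partial wave matrices obey $|a|\le1/2$ for $s\le\Lambda^2$. We keep
the terms of the $2\to2$ amplitudes that grow as $s$. These are the leading terms
for small gauge and Yukawa couplings and for masses well below $\Lambda$. Gravity
is treated as by Han and Willenbrock \cite{HW}: we keep the $s$-channel exchange
between matter and gauge particles, which is enhanced by the number of species.
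We drop the other terms of order $Gs$, where $G=\MP^{-2}$. They include the
infrared divergent forward exchange, which is proportional to the identity on the
species indices. All our bounds refer to this criterion.

It is convenient to define the scale of gravity in the same way, since a running
Newton constant is not universal \cite{AD}. For $N_s$ complex scalars, $N_f$ Weyl
fermions and $N_V$ vectors, graviton exchange has the eigenvalue
$a=-\frac{Gs}{40}(\frac23N_s+N_f+4N_V)$ \cite{HW}. With $n$ chiral and $d$ vector
multiplets, this reaches $-1/2$ at
\begin{equation}
\Lambda_*=\MP\sqrt{\frac{12}{n+3d}}\,. \label{star}
\end{equation}
This is a form of the species scale \cite{species}. It has the same dependence on
the number of fields as $\MP/\eta$.

Consider a supersymmetric theory with gauge group SU(5), SO(10), E6 or E8, of
dimension $d$, and with the usual embedding of SU(5). The gauge kinetic term is
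$-\frac14{\rm Re}\,\tau_{AB}F^A_{\mu\nu}F^{B\mu\nu}$, with
\begin{equation}
\tau=g^{-2}\left(1+T^i\Phi_i+\dots\right). \label{tau}
\end{equation}
The $\Phi_i$ are canonically normalized, and the symmetric $d\times d$ matrices
$T^i$ contain all the dimension five coefficients. We write $\bar T^i$ for the
complex conjugates and define $\Gamma_{ij}=\tr(T^i\bar T^j)$.

Only representations $R$ in the symmetric square of the adjoint can appear, and
each occurs there once. Among all multiplets of type $R$, therefore, a single
linear combination couples. On it $\Gamma$ has an eigenvalue $\lambda_R\ge0$,
the squared coefficient of the operator. By Schur's lemma,
\begin{equation}
\sum_i\bar T^iT^i=\sigma\,1_d\,,\qquad
\sigma=\frac1d\sum_R d_R\lambda_R\,,
\end{equation}
where $d_R=\dim R$.

Our first result is that weak coupling up to $\Lambda$ requires
\begin{equation}
\lambda_{\bf 1}\le\frac{64\pi}{\Lambda^2}\,,\qquad
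\sum_R d_R\lambda_R\le\frac{64\pi d}{\Lambda^2}\,. \label{cond}
\end{equation}
Conversely, suppose that $\Lambda\le\Lambda_*$ and that (\ref{cond}) holds. Then
the dimension six terms can be chosen so that the theory is weakly coupled up to
$\Lambda$. Every nonsinglet $R$ has $d_R\ge d$, so (\ref{cond}) is equivalent to
$\lambda,\sigma\le64\pi/\Lambda^2$, where $\lambda=\max_R\lambda_R$.

To derive this, group the helicity states into the multiplets $(V^+,\chi^+)$,
$(\psi^+,\phi)$, $(\chi^-,V^-)$ and $(\bar\phi,\psi^-)$. Here $\chi$ is the
gaugino, and the higher helicity is listed first. Every two-particle state is
generated by the supercharges from states in which both particles have the higher
helicity. The $S$-matrix commutes with the supercharges, so these top states
carry all its eigenvalues. The three-point amplitudes from (\ref{tau}) are
$\frac12T^i_{AB}[12]^2$ for $V^+V^+\phi$ \cite{HJM}, its supersymmetric partner
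$\frac12T^i_{AB}[12][13]$ for $V^+\chi^+\psi^+$, and their conjugates. Joining
two of them gives, up to CPT and time reversal, five amplitudes between top
states:
\begin{align}
\mathcal M(V^+V^+\to V^+V^+)&=-\tfrac s4\,P\,,\label{A1}\\
\mathcal M(V^+\psi^+\to V^+\psi^+)&=-\tfrac s4\cos\tfrac\theta2\,S\,,\label{A2}\\
\mathcal M(V^+\bar\phi\to V^+\bar\phi)&=\tfrac s4\,U\,,\label{A3}\\
\mathcal M(V^+\chi^-\to V^+\chi^-)&=\tfrac s4\cos\tfrac\theta2\,K\,,\label{A4}\\
\mathcal M(V^+\chi^-\to \psi^+\bar\phi)&=\tfrac s4\sin\tfrac\theta2\,L\,.\label{A5}
\end{align}
The first two are $s$-channel exchanges and the others are $u$-channel exchanges.
The operators on the species indices are
\begin{gather}
P_{CD,AB}=\sum_i\bar T^i_{CD}T^i_{AB}\,,\nonumber\\
S_{Bj,Ai}=(\bar T^jT^i)_{BA}\,,\quad U_{Bj,Ai}=(\bar T^iT^j)_{BA}\,,\\
KM=\sum_i\bar T^iM^{\rm T}T^i\,,\quad (LM)_{ij}=\tr(T^iM\bar T^j)\,,\nonumber
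\end{gather}
where the matrix $M_{AB}$ specifies a $V^+_A\chi^-_B$ state.

The partial waves are
$a_j=\frac1{32\pi}\int d\cos\theta\;d^j_{\mu\mu'}(\theta)\,\mathcal M$, with a
further factor $1/2$ for the identical particles in (\ref{A1}). Thus
(\ref{A1}) and (\ref{A2}) each have a single partial wave,
\begin{equation}
a_0=-\frac{s}{128\pi}\,P\,,\qquad a_{1/2}=-\frac{s}{128\pi}\,S\,. \label{waves}
\end{equation}
Both operators have the form $YY^\dagger$. The corresponding $Y^\dagger Y$ is
$\Gamma$ for $P$ and $\sigma1_d$ for $S$, up to transposition. Hence
$\|P\|=\lambda$ and $\|S\|=\sigma$, and (\ref{cond}) is necessary. No contact
term can cancel (\ref{A1}) or (\ref{A2}), because a local amplitude with these
helicities grows at least as $s^2$. The factor $d_R$ in (\ref{cond}) has a simple
origin: a gaugino in the $s$-channel couples to every component of the Higgs
multiplet.

For the converse, set $s=\Lambda^2$ and measure $\lambda$, $\sigma$ and the
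operators in units of $64\pi/\Lambda^2$, so that $\lambda,\sigma\le1$. We must
show that $\|2a_j\|\le1$ in all the other channels. Two further classes of
amplitudes grow as $s$. The amplitude $V^+V^+\phi\phi$ and its partners have no
poles, and we cancel them with the quadratic term in $\tau$. The amplitudes of
four chiral multiplets come from gravity and from the quartic K\"ahler term,
which we fix below.

In (\ref{A3}), $\langle y|U|x\rangle$ is the inner product of the tensors
$\sum_jy^j_B\bar T^j_{EA}$ and $\sum_ix^i_A\bar T^i_{BE}$. Their norms are at most
$\sqrt\lambda\,\|y\|$ and $\sqrt\lambda\,\|x\|$, so $\|U\|\le1$. The angular
integral $\int d^j_{11}\,d\cos\theta$ equals 1 for $j=1$. For $j\ge2$ its modulus
is at most $\sqrt{4/5}$, by the Cauchy--Schwarz inequality and
$\int(d^j_{\mu\mu'})^2d\cos\theta=2/(2j+1)$. This channel is therefore within the
bound.

The amplitudes (\ref{A4}) and (\ref{A5}) contribute to $2a_j$ the matrix
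\begin{equation}
B_j=\begin{pmatrix}k_jK&l_jL^\dagger\\ l_jL&0\end{pmatrix},\qquad j\ge\tfrac32\,.
\end{equation}
The lowest Wigner functions are $\cos^3\frac\theta2$ and, with a choice of phase,
$\sqrt3\cos^2\frac\theta2\sin\frac\theta2$. They give $k_{3/2}=2/3$ and
$l_{3/2}=1/\sqrt3$. For $j\ge5/2$, Cauchy--Schwarz gives
$|k_j|,|l_j|\le1/\sqrt3$.

Up to a transposition, both $K$ and $L$ are maps $M\mapsto\sum_kA_kMA_k^\dagger$.
Writing $\tr(M'^\dagger A_kMA_k^\dagger)=\tr[(M'A_k)^\dagger(A_kM)]$ shows that
the squared norm of such a map is at most
$\|\sum A_kA_k^\dagger\|\,\|\sum A_k^\dagger A_k\|$. We take $A_i=\bar T^i$ for
$K$ and $(A_E)_{iA}=T^i_{EA}$ for $L$, and obtain $\|K\|\le\sigma$ and
$\|L\|^2\le\lambda\sigma$. Consequently
\begin{equation}
\|B_j\|\le\left\|\begin{pmatrix}2/3&1/\sqrt3\\1/\sqrt3&0\end{pmatrix}\right\|=1\,.
\end{equation}

It remains to include gravity, which interferes with $B_{3/2}$. The relative
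signs can be read from the bosonic amplitudes. In ordinary units, and with the
Kronecker deltas of the graviton term suppressed, these are
\begin{align}
\mathcal M(V^+V^-\to V^+V^-)&=-u^2\left(\frac{K}{4u}+\frac{8\pi G}{s}\right),\nonumber\\
\mathcal M(V^+V^-\to\phi\bar\phi)&=-tu\left(\frac{L}{4u}+\frac{8\pi G}{s}\right).
\end{align}
Crossing to elastic scattering confirms the signs: the exchange of a massless
particle in the $s$-channel is repulsive there, and that of a graviton in the
$t$-channel is attractive. Supersymmetry relates the components of a four-point
amplitude by kinematic factors \cite{GP}. So the gravitational terms for the top
states follow from (\ref{A4}) and (\ref{A5}) on replacing $K$ and $L$ by
$32\pi Gu/s=-32\pi G\cos^2\frac\theta2$. They are pure $j=3/2$, with partial waves
$-Gs/8$ and $-Gs/(8\sqrt3)$.

For $\phi\bar\phi\to\phi'\bar\phi'$ the amplitude is $8\pi Gu(t/s+b)$, where $b$ is
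set by the quartic K\"ahler term. We choose $b=1/3$, which is conformal coupling.
The top component, obtained by $u\to-s\cos\frac\theta2$, is then also pure
$j=3/2$, with partial wave $-Gs/24$. Altogether,
\begin{equation}
2a_{3/2}=B-\frac{\Lambda^2}{\Lambda_*^2}\,
\frac{|\gamma\rangle\langle\gamma|}{\|\gamma\|^2}\,,\qquad
\gamma=(\sqrt3\,1_d,\,1_n)\,, \label{withgrav}
\end{equation}
with $B=B_{3/2}$ and $\|\gamma\|^2=n+3d$. For $B=0$ this reproduces (\ref{star}).

The eigenvalues of (\ref{withgrav}) are clearly at most 1. To bound them from
below, note that $K1_d=L^\dagger1_n=\sigma1_d$ and $L1_d=\Gamma$. Schur's lemma
also gives $L^\dagger\Gamma=(\tr\,\Gamma^2/d)\,1_d$. It follows that
$(1+B)x=\gamma$ for
\begin{equation}
x=(\sqrt3\,y\,1_d,\;1_n-y\Gamma)\,,\quad
y=\frac{3-\sigma}{3+2\sigma-\tr\,\Gamma^2/d}\,.
\end{equation}
Since $\tr\,\Gamma^2\le\sigma d$, we have $0<y\le1$, and so
$\langle\gamma|x\rangle=n+(3-\sigma)yd\le\|\gamma\|^2$. Cauchy--Schwarz for the
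nonnegative form $1+B$ now gives, for every $z$,
\begin{equation}
|\langle\gamma|z\rangle|^2\le\langle\gamma|x\rangle\,\langle z|1+B|z\rangle
\le\|\gamma\|^2\langle z|1+B|z\rangle\,.
\end{equation}
Thus $2a_{3/2}\ge-1$ whenever $\Lambda\le\Lambda_*$. This completes the proof of
the converse.

We now translate (\ref{cond}) into a limit on unification. Let the vacuum
preserve the standard model group. To first order in the expectation values, the
gauge kinetic terms are multiplied by $1+\epsilon$, with
$\epsilon={\rm Re}\,T^i\langle\Phi_i\rangle$. On the SU(5) generators, $\epsilon$
has eigenvalues $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_X)$ with
multiplicities $(1,3,8,12)$. The couplings at the unification scale are
$\alpha_a=\alpha_G/(1+\epsilon_a)$. At fixed electroweak couplings, the one-loop
prediction for $1/\alpha_3(M_Z)$ changes by $\Delta/\alpha_G$, where
\begin{equation}
\Delta=\epsilon_3-\tfrac{12}{7}\epsilon_2+\tfrac57\epsilon_1\,. \label{Delta}
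\end{equation}
The weights annihilate both $(1,1,1)$ and the beta coefficients $(33/5,1,-3)$.

The traceless part of $\epsilon$ on SU(5) is $\sum_r\epsilon_re_r$. The three
orthonormal directions lie in the ${\bf 24}$, ${\bf 75}$ and ${\bf 200}$
\cite{group,CHR2}:
\begin{align}
e_{24}&=(1,3,-2,\tfrac12)/\sqrt{63}\,,\nonumber\\
e_{75}&=(5,-3,-1,1)/\sqrt{72}\,,\\
e_{200}&=(10,2,1,-2)/\sqrt{168}\,.\nonumber
\end{align}
Their Casimirs are $C_r=5,8,12$. If $\Delta_r$ is the value of (\ref{Delta}) on
$e_r$, then
\begin{equation}
\frac{\Delta_r^2}{C_r}=\frac1{49}
\left(\frac{45}{7},\ \frac{81}{16},\ \frac{121}{224}\right).
\end{equation}
For a larger group we extend $e_r$ by zero, and let $p_{Rr}$ be the squared norm
of its projection on $R$. For SU(5) itself, $p_{Rr}=\delta_{Rr}$.

Our second result is
\begin{gather}
|\Delta|\le\frac{\kappa}{\sqrt{\alpha_G}}\frac{M_X}{\Lambda}\,,\qquad
\kappa=\max_R\kappa_R\,, \label{main}\\
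\kappa_R^2=96\,\frac{d}{d_R}\sum_rp_{Rr}\frac{\Delta_r^2}{C_r}\,.\nonumber
\end{gather}
Here $M_X$ is the mass of the $X$ bosons, and the maximum is over the
representations present in the model. The number of copies does not matter. For
$\Lambda\le\Lambda_*$, equality is reached by a suitable choice of coefficients
and expectation values. As in \cite{CHR2}, the latter are treated as free
parameters.

To see this, let $x_{Rr}$ be the expectation value of the coupled multiplet $R$
along the normalized projection of $e_r$. Then
$\epsilon_r=\sum_R\sqrt{\lambda_Rp_{Rr}}\;{\rm Re}\,x_{Rr}$. The twelve $X$ bosons
are degenerate, so the Higgs kinetic terms give
$12M_X^2=2g^2\langle\Phi\rangle^\dagger C\langle\Phi\rangle$, with $C$ the SU(5)
Casimir operator. Other expectation values only add to this, whence
\begin{equation}
\sum_{R,r}C_r|x_{Rr}|^2\le\frac{6M_X^2}{g^2}\,. \label{mass}
\end{equation}
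By Cauchy--Schwarz,
\begin{equation}
\Delta^2\le\frac{6M_X^2}{g^2}\sum_R\lambda_R\sum_rp_{Rr}\frac{\Delta_r^2}{C_r}\,.
\end{equation}
Inserting (\ref{cond}) and $g^2=4\pi\alpha_G$ yields (\ref{main}).

For equality, couple only the maximizing $R$, with
$\lambda_R=64\pi d/(d_R\Lambda^2)$. Take
$x_{Rr}\propto\sqrt{p_{Rr}}\,\Delta_r/C_r$ and no other SU(5)-breaking expectation
value. This direction is real and hence $D$-flat, and the converse of
(\ref{cond}) guarantees weak coupling. In minimal SU(5) it is the usual vacuum.

For SU(5) the whole allowed region follows in the same way. From
$|\epsilon_r|\le\sqrt{\lambda_r}\,|x_{rr}|$, (\ref{cond}) and (\ref{mass}), we get
\begin{equation}
\sqrt5\,|\epsilon_{24}|+5|\epsilon_{75}|+10|\epsilon_{200}|
\le\sqrt{\frac{96}{\alpha_G}}\,\frac{M_X}{\Lambda}\,. \label{octa}
\end{equation}
With all three multiplets present, every point of this octahedron is attained.
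On its surface, choose $d_r\lambda_r$ and $C_rx_{rr}^2$ both proportional to
$\sqrt{d_rC_r}\,|\epsilon_r|$. Interior points follow by reducing the
coefficients.

For the larger groups we need the $p_{Rr}$. Let $t^A$ be the adjoint generators.
The operator $\sum_At^A\otimes t^A$ has the eigenvalue
$\omega_R=C_R/2-C_{\rm adj}$ on $R$, with Casimirs from \cite{Slansky}. Its
expectation value in $e_r$ can be computed within SU(5), because the other
generators map the SU(5) algebra into its orthogonal complement. Therefore
\begin{equation}
\sum_Rp_{Rr}=1\,,\qquad\sum_R\omega_R\,p_{Rr}=\omega_r\,, \label{prule}
\end{equation}
with $\omega_r=-5/2,-1,1$. These equations suffice for E6 and E8, where only two
nonsinglet $R$ occur.

SO(10) needs one more input. Its ${\bf 54}$ contains a single standard model
singlet, the diagonal matrix with six entries $s_i=-1$ and four entries
$s_i=3/2$. This acts on the generator $(ij)$ as $s_i+s_j$. The resulting form has
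squared norm $8\sum s_i^2=120$ and restricts to $\sqrt{63}\,e_{24}$ on SU(5).
Hence $p_{54,r}=(21/40,0,0)$, and (\ref{prule}) gives the rest of
Table~\ref{tabR}.

\begin{table}[t]
\centering
\begin{tabular}{c|r|c|c|c}
\hline
group & $R$ & $\omega_R$ & $p_{R,24},\,p_{R,75},\,p_{R,200}$ & $\kappa_R$\\
\hline
SU(5) & 24 & $-5/2$ & $1,\ 0,\ 0$ & 3.55\\
      & 75 & $-1$ & $0,\ 1,\ 0$ & 1.78\\
      & 200 & $1$ & $0,\ 0,\ 1$ & 0.36\\
\hline
SO(10) & 54 & $-3$ & $21/40,\ 0,\ 0$ & 2.35\\
      & 210 & $-2$ & $7/15,\ 2/3,\ 0$ & 1.64\\
      & 770 & $1$ & $1/120,\ 1/3,\ 1$ & 0.51\\
\hline
E6    & 650 & $-3$ & $7/8,\ 1/2,\ 0$ & 1.38\\
      & 2430 & $1$ & $1/8,\ 1/2,\ 1$ & 0.49\\
\hline
E8    & 3875 & $-6$ & $1/2,\ 2/7,\ 0$ & 0.76\\
      & 27000 & $1$ & $1/2,\ 5/7,\ 1$ & 0.36\\
\hline
\end{tabular}
\caption{The constants in (\ref{main}) for every multiplet that can split the
couplings at dimension five. The first entry of each group bounds all its Higgs
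sectors.}
\label{tabR}
\end{table}

Now adopt the premise of \cite{CHR}, that gravity sets the cutoff, and put
$\Lambda=\Lambda_*$. Then
\begin{equation}
|\Delta|\le\frac{\zeta}{\sqrt{\alpha_G}}\frac{M_X}{\MP}\,,\qquad
\zeta=\kappa\sqrt{\frac{n+3d}{12}}\,. \label{zeta}
\end{equation}
The conventional value $1/2$ in the unitarity criterion drops out here, since
changing it rescales (\ref{cond}) and $\Lambda_*^2$ by the same factor. The bound
states only that the operator does not become strong before gravity does. There
is also no choice to make between the reduced and the ordinary Planck mass.

\begin{table}[t]
\centering
\resizebox{\columnwidth}{!}{%
\begin{tabular}{c|l|r|r|r|c}
\hline
group & Higgs sector & $n$ & $\eta$ & $\zeta$ & $|\Delta|_{\max}$\\
\hline
SU(5) & $5,\overline5,24$ & 79 & 2.3 & 12.6 & 5.2\%\\
SU(5) & $5,\overline5,50,\overline{50},75$ & 230 & 4.2 & 8.9 & 3.7\%\\
SO(10) & $10,16,\overline{16},45,54$ & 189 & 3.5 & 12.2 & 5.1\%\\
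SO(10) & $10,126,\overline{126},210$ & 520 & 6.2 & 12.1 & 5.0\%\\
SO(10) & $10,16,\overline{16},770$ & 860 & 8.1 & 4.7 & 1.9\%\\
E6 & $27,\overline{27},650$ & 785 & 7.6 & 12.8 & 5.3\%\\
E8 & $248,3875$ & 4123 & 17.6 & 15.4 & 6.4\%\\
\hline
\end{tabular}}
\caption{The enhancement factor $\eta$ of \cite{CHR} and the ceiling
(\ref{zeta}). Three families are included except in the E8 row, which is only
illustrative. The last column uses $M_X=10^{16}$~GeV and $\alpha_G=0.0389$, as in
\cite{CHR}. A given superpotential may restrict the expectation values and lower
the maximum further.}
\label{tabM}
\end{table}

Table~\ref{tabM} shows the outcome. From minimal SU(5) to minimal SO(10), $\eta$
grows by a factor 2.7, while the ceiling falls slightly. For E8, $\eta$ has grown
more than sevenfold and the ceiling by less than a quarter. The reason is that
$n$ enters $\zeta^2$ through the ratio $(n+3d)/d_R$. Using $\Lambda=\MP/\eta$
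instead changes little: $\zeta$ is replaced by $\kappa\eta$, which is 8.2 for
minimal SU(5) and 10.2 for minimal SO(10).

In the normalization of \cite{CHR},
$\epsilon_1=\frac45c\eta M_X/(\sqrt{\alpha_G}\MP)$ and
$|\Delta|=\frac{45}7|\epsilon_1|$, so their estimate corresponds to
$\zeta=\frac{36}7|c\eta|$. In minimal SU(5) our bound reads $|c|\le1.06$, and a
coefficient of order one is just allowed. Their two-loop shifts of 2.1\%, 3.5\%
and 1.4\% amount to $|\Delta|\simeq3.1\%$. Gravity can thus exceed the two-loop
correction, as they claimed, but by at most a factor 1.7 in either minimal model.

The value $c\eta=4$, beyond which they find that unification fails, corresponds
to $\zeta=20.6$. This lies above every entry of Table~\ref{tabM}. By
(\ref{zeta}), it requires more than 330 chiral multiplets in SU(5) and more than
780 in SO(10). Adding fields that are absent from the operator does raise the
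ceiling as $\sqrt{n+3d}$, and by the converse of (\ref{cond}) this growth can be
realized.

So far we have worked at dimension five, and one may ask whether higher powers of
the Higgs fields evade these limits. Our third result needs no expansion and no
supersymmetry. Take any two-derivative action with arbitrary $\tau(\Phi)$ and
arbitrary scalar metric. Let $\alpha_a$ be the tree-level couplings at the
unification scale, and give them the weights
$w_a=(\frac16,\frac3{10},\frac8{15})$. Then weak coupling up to $\Lambda$ requires
\begin{equation}
\sum_aw_a\alpha_a-\Big(\sum_a\frac{w_a}{\alpha_a}\Big)^{-1}
\le\frac{16}{5\nu}\,\frac{M_X^2}{\Lambda^2}\,, \label{allorders}
\end{equation}
with $\nu=1$ in general and $\nu=2$ with supersymmetry. The left side is the
difference between the arithmetic and harmonic means, which vanishes only when
the couplings meet.

The argument resembles the bound on the scale of fermion mass generation
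\cite{AChan}: the symmetry-breaking term fixes a coupling of the Goldstone
bosons. On the SU(5) generators, $f={\rm Re}\,\tau$ has the vacuum eigenvalues
$f_a=1/4\pi\alpha_a$ and $f_X=1/4\pi\alpha_X$. Let $x$ be one of the twelve broken
generators and $k_x$ its Killing vector. Gauge invariance of $f$ \cite{HJM} gives,
up to an overall sign,
\begin{equation}
k_x\cdot\partial f_{AB}=c_{xAB}\,(f_X-f_a)\,.
\end{equation}
Here $A$ lies in the standard model factor $a$, $B$ is an $X$ generator, and
$c_{xAB}$ are the structure constants.

The vector $k_x$ points along a Goldstone boson $\pi$ and has length
$\sqrt{f_X}M_X$. After canonical normalization of all three fields, the coupling
of $\pi$ to two gauge bosons obeys
\begin{equation}
{\rm Re}\,T^\pi_{AB}=c_{xAB}\,\frac{f_X-f_a}{f_X\sqrt{f_a}\,M_X}\,.
\end{equation}
For each factor, $\sum_{A,B}c_{xAB}^2$ is the Casimir of the $X$ boson. These
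Casimirs are $(\frac5{12},\frac34,\frac43)=\frac52w_a$. Counting both off-diagonal
blocks, we find
\begin{equation}
\tr(T^\pi\bar T^\pi)\ge\frac{20\pi}{M_X^2}
\sum_aw_a\frac{(\alpha_a-\alpha_X)^2}{\alpha_a}\,. \label{gold}
\end{equation}

In a renormalizable gauge, the part of the transverse amplitude
$V^+V^+\to V^+V^+$ that grows as $s$ is still (\ref{A1}). The sum in $P$ now runs
over all real scalars, Goldstone bosons included. Each scalar adds a positive
semidefinite matrix, so no choice of Higgs sector can cancel the contribution of
$\pi$. With supersymmetry $\tau$ is holomorphic, and the scalar partner of $\pi$
adds the same matrix again. Thus (\ref{waves}) requires
\begin{equation}
\nu\,\tr(T^\pi\bar T^\pi)\le\|P\|\le\frac{64\pi}{\Lambda^2}\,.
\end{equation}
The sum in (\ref{gold}) is smallest when $\alpha_X$ is the harmonic mean of the
$\alpha_a$. It then equals the left side of (\ref{allorders}), which proves that
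inequality.

The supersymmetric constant in (\ref{allorders}) is nearly optimal. For
$M_X\ll\Lambda$, the ${\bf 24}$ vertex of (\ref{octa}) reaches $20/21$ of the
right side. For small splittings, the left side is $\alpha_G$ times the weighted
variance of the $\epsilon_a$. Cauchy--Schwarz then gives (\ref{main}) with
$\kappa=\sqrt{165/7}=4.86$. Operators of higher dimension can therefore raise the
SU(5) maximum of 3.55 by at most 37\%.

Without supersymmetry, (\ref{allorders}) restricts the proposal that such
operators alone unify the standard model \cite{Hill,CHR2}. One-loop running gives
$1/\alpha_a\simeq(37.9,45.9,44.5)$ at $10^{16}$~GeV. If $M_X$ has this value and
heavy thresholds are neglected, the left side is $9.8\times10^{-5}$, and
$\Lambda\le1.8\times10^{18}$~GeV. For SU(5) with three families and Higgs fields
${\bf 5}$, ${\bf 24}$ and ${\bf 75}$, gravity becomes strong only at
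$4.1\times10^{18}$~GeV. Closing this gap would take more than two thousand real
scalars. With fewer, the theory must change before the gravitational scale,
whatever its gauge kinetic function.

These results have definite limits. Tree-level unitarity marks the range of
perturbation theory and is not a nonperturbative constraint. If new physics
enters at some $\Lambda<\Lambda_*$, the ceilings of Table~\ref{tabM} rise by
$\Lambda_*/\Lambda$. This matters for the largest models, whose gauge couplings
can become strong first \cite{CHR2,ML}; we have compared them under the premise
of \cite{CHR}. We have also not bounded the threshold corrections from heavy
particles, whose masses other Planck-suppressed operators can affect. Within
these limits, the direct gravitational correction to unification has a calculable
maximum, fixed by $M_X$, the unified coupling and the particle content. For the
familiar supersymmetric models it is at most about five percent at
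$M_X=10^{16}$~GeV, and choosing larger Higgs representations does not by itself
make it worse.

\end{document}
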